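\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\g{\mathfrak g}
\def\UU{\mathbf U}
\def\dd{\partial}
\def\el{\operatorname{el}}
\def\Frac{\operatorname{Frac}}
\def\Sym{\operatorname{Sym}}
\def\id{\operatorname{id}}

\begin{document}

\title[Towers of free operators]{Model companions for towers\\ of free operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le\'on S\'anchez and Moosa obtained a model companion for partial differential fields of characteristic zero with free operators commuting with the derivations.
Their construction is iterated here, each new family of operators being made to commute with any commuting derivations built from the earlier ones.
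The resulting theory is shown to have a model companion exactly when the solvability of \emph{linear} systems is quantifier-free definable, or equivalently when linear elimination is uniformly bounded at every stage.
A second round of free operators is always possible, while a third need not be.
The existence theorem also allows twisted commutation rules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
To a finite algebra $B$ over a field $k$, Moosa and Scanlon~\cite{MS} attach a family of \emph{free operators}, the co-ordinates of a homomorphism $K\to B\otimes_kK$.
They show that fields of characteristic zero with such operators have a model companion.
Relations among the operators can destroy this, as Hrushovski showed for two commuting automorphisms (see~\cite[\S1]{DLS}).
The theorem of Le\'on S\'anchez and Moosa~\cite{LSM}, which extends~\cite{mcgrail} and~\cite{LS}, is that the model companion survives if one starts with commuting derivations $\Delta$ and adjoins free operators that commute with $\Delta$.
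Later work has treated positive characteristic~\cite{BHKK,gogolok,ILS}, large fields~\cite{mohamed}, finite group actions~\cite{HLS}, and Lie-commuting or iterative local operators~\cite{DLS}.

Once free operators have been adjoined, the field carries many new derivations, obtained by taking linear combinations, brackets and conjugates.
One can select any finitely many of these that commute, adjoin further free operators commuting with them, and continue.
The selected set may also contain one automorphism, provided no endomorphism is adjoined at that stage.
We call the outcome a \emph{plain tower}.
Our main result, Theorem~\ref{main}, is that \emph{in characteristic zero, the theory of fields with a plain tower of operators has a model companion if and only if the solvability of linear systems is a quantifier-free condition on their coefficients, and this happens if and only if each selected set is bounded}.
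Here a set $E$ is \emph{bounded} if those consequences of a linear system that involve only $E$ can be generated with a complexity that does not depend on the coefficients.
Boundedness remains sufficient when the commutation rules are twisted.

The criterion is applied in \S\ref{examples}, with the following results.
\begin{itemize}
\item
Whether free operators commuting with a given set of derivations can be adjoined to a plain tower does not depend on the algebra $B\neq k$.
\item
The construction of~\cite{LSM} can always be carried out a second time, along arbitrary commuting derivations. It cannot always be carried out a third time.
\item
Derivations that commute with $\Delta$ and are subject to any one Lie relation of degree at most two, such as $[\tau_1,\tau_2]+\dots+[\tau_{2g-1},\tau_{2g}]=0$, have a model companion.
\item
Let derivations $\delta_v$ commute along the edges of a finite tree. Free operators commuting with $\sum_{v\in S}\delta_v$ can be adjoined exactly when $S$ has diameter at most two.
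\end{itemize}

The difficulty is to express in a first-order way that a projection is dense for the Kolchin topology of $E$.
Definability of density is the usual key to such existence theorems; see~\cite{KTW} for a general account.
In~\cite{LSM} the sets being projected are themselves $\Delta$-varieties, so characteristic sets are available.
Here they are defined using all the earlier operators, for which there is no basis theorem.
We test density on tangent spaces instead, where it becomes a linear question.
This test is valid at smooth points (\S\ref{lift}), and so we prove the existence of enough smooth points along with the existence of the model companion, by a single induction up the tower (\S\ref{closed}).

Several tools are borrowed.
Lifting over finite local algebras, and the formalism of prolongations, follow~\cite{LSM}.
Our charts are a version of differential kernels and their principal realisations~\cite{pierce,DLS}.
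The steps of a tower are HNN extensions, and the module computations of \S\ref{examples} are normal form arguments of the kind familiar from that theory; for Lie algebras see~\cite{wasserman,KMP}.

\bigskip
\section{Some Preliminaries on Systems of Operators}
\label{prelims}

\noindent
Fix a field $k$ of characteristic zero. All fields extend $k$ and all operators are $k$-linear.

A \emph{system} is a pair $H=(\g,G)$, where $\g$ is a Lie algebra over $k$ and $G$ is a free group acting on $\g$ by automorphisms.
An \emph{$H$-ring} is a commutative $k$-algebra on which $\g$ acts by derivations and $G$ by automorphisms, with $\gamma\delta\gamma^{-1}=\gamma(\delta)$.
We use the language of $k$-algebras with a function symbol for each element of $\g$ and of $G$, and call $H$ \emph{companionable} if the theory of $H$-fields has a model companion.
As $G$ is free, an $H$-field structure always extends to the algebraic closure.

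Put $\UU_H=U(\g)\rtimes G$.
For an $H$-field $K$, let $K[H]=K\otimes_k\UU_H$ be the ring of linear operators, in which $\delta c=c\delta+\delta(c)$ and $\gamma c=\gamma(c)\gamma$.
Given a finite tuple of variables $x$, we write $K\{x\}_H$ for the ring of $H$-polynomials, $[\Lambda]$ for the $H$-ideal generated by $\Lambda$, and $K[H]x$ for the free left module of linear forms.

If $M$ is a $K[H]$-module then $K(M):=\Frac\Sym_KM$ is an $H$-field.
For $\Lambda\subset K[H]x$ put $M(\Lambda)=K[H]x/K[H]\Lambda$.
The image of $x$ in $K(M(\Lambda))$ is the \emph{generic solution} of $\Lambda$.
Similarly, if a module $Q$ contains $K$ as a submodule, then identifying $1\in Q$ with $1\in\Sym_KQ$ produces a polynomial ring. Therefore
\begin{equation}\label{affine}
\text{every $K[H]$-module $Q\supseteq K$ embeds over $K$ in an $H$-field extension of $K$.}
\end{equation}

A \emph{commuting set} $E$ in $H$ consists of $k$-linearly independent commuting elements $\delta_1,\dots,\delta_m\in\g$, where $m\geq0$, and possibly one element $\sigma\in G\setminus\{1\}$ that fixes them.
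We also write $E$ for the system that it generates. Thus $K[E]$ contains $\sigma^{-1}$, and is a noetherian ring.
We write $E_1\leq E$ if the derivations of $E_1$ lie in the span of those of $E$, and its automorphism, if any, is that of $E$.
By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{pbw}
K[H]\text{ is a free right $K[E]$-module on the elements }\gamma u.
\end{equation}
Here $u$ runs over the ordered monomials in a basis of a complement to $\sum k\delta_i$ in $\g$, and $\gamma$ runs over representatives of $G/\langle\sigma\rangle$, or over $G$ if there is no $\sigma$.
We take $1$ to be one of these elements.

For $\Lambda\subset K[H](x,z)$, put $\el_E(\Lambda;x)=K[H]\Lambda\cap K[E]x$.
This is the module of $K[E]$-linear relations on the image of $x$ in $M(\Lambda)$.

\begin{definition}\label{bounded}
The commuting set $E$ is \emph{bounded in $H$} if for all finite tuples $x,z$, every $r$, and every finite dimensional subspace $U\subseteq\UU_H$, there is a finite dimensional subspace $U'\subseteq\UU_H$ with the following property.
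For every $H$-field $K$ and every set $\Lambda$ of at most $r$ forms in $KU(x,z)$, the $K[E]$-module $\el_E(\Lambda;x)$ is generated by elements of the $K$-span of $U'\Lambda$.
\end{definition}

It will be convenient to express such uniformities locally.
Let $K$ be an algebraically closed $H$-field, and consider a statement about finitely many elements of $K$, usually the coefficients of some polynomials.
The statement \emph{holds openly in $K$} if these elements satisfy an existential formula that implies the statement in every algebraically closed $H$-field.
We then also say that it holds \emph{nearby}, and we keep the same letters for the nearby field and data.
Auxiliary elements of $K$ may be used freely, as they can be quantified out.
For instance, if a polynomial belongs to a finitely generated $H$-ideal or submodule, then it does so openly.

\begin{lemma}\label{local}
$E$ is bounded in $H$ if and only if, for every algebraically closed $K$ and finite $\Lambda\subset K[H](x,z)$, there is a finite $\Gamma$ such that ``$\Gamma$ generates $\el_E(\Lambda;x)$'' holds openly in $K$.
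\end{lemma}

\begin{proof}
Suppose $E$ is bounded. Take $U'$ as in the definition and any finite generating set $\Gamma$.
Then $KU'\Lambda\cap K[E]x\subseteq KU''\Gamma$ for some finite dimensional $U''\subseteq\UU_E$.
This inclusion is expressed by rank conditions on matrices whose entries are terms in the coefficients.
So it holds openly, as does $\Gamma\subset K[H]\Lambda$, and together these imply that $\Gamma$ generates.

Conversely, fix $x,z,r,U$.
By assumption, each tuple of coefficients in an algebraically closed $H$-field satisfies a formula which guarantees that one particular $U'$ works.
By compactness finitely many of these formulas suffice, and we take the sum of the corresponding spaces.
This also works for arbitrary $K$, as all the spaces involved commute with base extension.
\end{proof}

Let $\Theta$ be the free commutative monoid on $E$, without inverses.
We rank the \emph{derivatives} $\theta x_j\in\Theta x$ first by the order of $\theta$, then by $j$, and then lexicographically.
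The \emph{leader} of a polynomial in $\Theta x$ is the highest derivative occurring in it.

\begin{lemma}\label{groebner}
Let $E$ be a commuting set in $H$.
\begin{itemize}
\item[(a)] Every $E_1\leq E$ is bounded in the system $E$. Hence if $E$ is bounded in $H$ then so is $E_1$.
\item[(b)] Suppose $E$ is bounded in $H$, $K$ is algebraically closed, and $\Lambda\subset K[H](x,z)$ is finite. Then the set of leaders of the nonzero elements of $K[H]\Lambda\cap K\Theta x$ is the same nearby.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{local} we need only consider a finite set $\Gamma\subset K[E](x,z)$ and the $K[E]$-module that it generates.
If $\sigma$ is present, we replace $\sigma^{-1}$ by a new operator $\rho$ and add the forms $(\sigma\rho-1)x_j$ and $(\sigma\rho-1)z_j$ to $\Gamma$.
We then have a submodule of a free module over an Ore polynomial ring in commuting operators.
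For any term order it has a finite Gr\"obner basis, and Buchberger's criterion holds: a finite set is a Gr\"obner basis if and only if its S-polynomials reduce to zero~\cite{BGV}.
Being a Gr\"obner basis of our submodule, with given leading terms, is thus witnessed by finitely many identities and inequations. So it holds openly.

For (a), choose the $\delta_i$ to include the derivations of $E_1$, and take a term order in which the terms involving only $x$ and $E_1$ (and $\rho$, if $\sigma\in E_1$) precede all others.
For (b), take one in which $\Theta x$, with its ranking, precedes all other terms.
In each case the members of the basis involving only these initial terms form a Gr\"obner basis of the intersection in question.
\end{proof}

\begin{definition}
An \emph{$E$-chart} $(P,\Sigma)$ over $K$ consists of the following, for some $r$.
\begin{itemize}
\item[(1)] A set $\Sigma\subseteq\Theta x$ whose complement is closed under $\Theta$ and is generated under $\Theta$ by derivatives of order at most $r$.
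\item[(2)] A finite set $P$ generating a prime ideal of the polynomial ring over $K$ in the derivatives of order at most $r$.
\item[(3)] For each $v\notin\Sigma$ of order at most $r$, an element $p_v\in P$ with leader $v$.
\end{itemize}
Let $s_P$ be the product of the partial derivatives $\dd p_v/\dd v$.
A zero $b$ of $P$ in an $E$-field extension is \emph{principal} if $s_P(b)\neq0$ and the family $\Sigma(b)$ is algebraically independent over $K$.
\end{definition}

Being a chart holds openly, since primality of polynomial ideals with generators of bounded degree is definable in algebraically closed fields~\cite{vdDS}.

Every tuple $a$ in an extension of $K$ is a principal zero of some chart.
Indeed, let $\Sigma$ be the set of $v$ such that $v(a)$ is transcendental over $K(u(a):u<v)$.
Applying the operators to minimal polynomials shows that the complement of $\Sigma$ is closed under $\Theta$.
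Dickson's lemma provides $r$, and we let $P$ consist of generators of the ideal of relations of order at most $r$, including minimal polynomials $p_v$ with their denominators cleared.
If $a$ lies in a module $M\subseteq K(M)$, then $P$ can be taken to consist of linear forms.

\begin{lemma}\label{chart}
Let $b$ be a principal zero of an $E$-chart $(P,\Sigma)$ over $K$.
\begin{itemize}
\item[(a)] If $f\in K\{x\}_E$ vanishes at $b$, then $gf\in[P]$ for some $g\in K\{x\}_E$ with $g(b)\neq0$.
\item[(b)] If $E$ consists of derivations, then all principal zeros of the chart satisfy the same $E$-polynomials over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $v\notin\Sigma$ there is $q_v=\theta p_{v'}$ with leader $v$ and $(\dd q_v/\dd v)(b)\neq0$.

(a) Applying a power of $\sigma$, we may assume that $f$ is a polynomial in a finite initial segment $X$ of $\Theta x$.
The local ring of $K[X]$ at $b$ is regular of dimension $|X\setminus\Sigma|$.
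The $q_v$ with $v\in X\setminus\Sigma$ have independent differentials at $b$, so they generate its maximal ideal.

(b) If $v\notin\Sigma$ has order greater than $r$, then $q_v$ is linear in $v$ with a coefficient dividing $s_P$.
Eliminating such derivatives from the top down, we find for any $f$ a congruence $s_P^Nf\equiv f_0$ modulo $[P]$, where $f_0$ is a polynomial in the members of $\Sigma$ of order greater than $r$ whose coefficients have order at most $r$.
So $f(b)=0$ if and only if these coefficients vanish at $b$.
The prime ideal $(P)$ omits $s_P$, so its dimension is at most the number of members of $\Sigma$ of order at most $r$.
As $b$ attains this number, $(P)$ is the full ideal of relations of order at most $r$ on $b$.
Hence the condition $f(b)=0$ does not depend on $b$.
\end{proof}

\bigskip
\section{A Lifting Lemma}
\label{lift}

\noindent
Let $L$ be an $H$-field and $a$ a tuple from $L$.
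The \emph{linearisation} $d_af\in L[H]x$ of $f\in L\{x\}_H$ is defined by $f(a+\omega x)=f(a)+\omega\, d_af(x)$, where $\omega$ is a constant with $\omega^2=0$.
By a \emph{test algebra} we mean a local finite $k$-algebra $A$ with residue field $k$.
We make $L\otimes_kA$ an $H$-ring by acting on the first factor.

\begin{definition}
A finite set $\Lambda\subset L\{x\}_H$ is \emph{smooth} at its zero $a$ if the following holds.
For every surjection $A'\to A$ of test algebras and every $H$-field $L_1\supseteq L$, each zero of $\Lambda$ in $L_1\otimes A$ with residue $a$ lifts to a zero in $L_2\otimes A'$, for some $H$-field $L_2\supseteq L_1$.
\end{definition}

It is enough to check this when the kernel of $A'\to A$ is one dimensional.

\begin{lemma}\label{lifting}
Suppose $\Lambda$ is smooth at $a$.
Let $\Sigma_1,\dots,\Sigma_q$ be subsets of $\UU_Hx$, each of which is $L$-linearly independent in $M(d_a\Lambda)$.
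Then $\Lambda$ has a zero $b$ in an $H$-field extension of $L$ such that each family $\Sigma_j(b)$ is algebraically independent over $L$, and $f(b)\neq0$ for every $f\in L\{x\}_H$ with $f(a)\neq0$.
\end{lemma}

\begin{proof}
By compactness we may assume that each $\Sigma_j$ has at most $r$ elements.
Let $u_1,\dots,u_r$ be the $r$ generic solutions of $d_a\Lambda$ in $L_1=L(M(d_a\Lambda)^r)$.
Then $a+\sum\epsilon_lu_l$ is a zero of $\Lambda$ in $L_1[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1,\dots,\epsilon_r)^2$.
Lifting repeatedly, and taking the union $L_2$ of the resulting chain of fields, we obtain a zero $b$ in $L_2[[\epsilon_1,\dots,\epsilon_r]]$.
The fraction field of this ring is an $H$-field under the coefficientwise action, and $f(b)$ has constant term $f(a)$.

The linear parts of the series $v(b)$, for $v\in\Sigma_j$, are given by the matrix $(v(u_l))_{v,l}$.
Its entries are algebraically independent over $L$, so it has rank $|\Sigma_j|$.
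The series $v(b)-v(a)$ are therefore part of a regular system of parameters, and hence are algebraically independent over $L_2$.
\end{proof}

\bigskip
\section{Towers of operators}
\label{towers}

\begin{definition}
A \emph{step} passes from $H$ to the system $H'=H[\dd]$ obtained by adjoining one operator, subject only to relations of one of the following two kinds.
\begin{itemize}
\item[(D)] $\dd$ is a derivation and $[\dd,\delta_i]=\delta_i'$. Here the $\delta_i$ are the derivations of a commuting set $E$, and the $\delta_i'\in\g$ satisfy $[\delta_i',\delta_j]+[\delta_i,\delta_j']=0$.
If $E$ contains an automorphism $\sigma$, we require all $\delta_i'=0$ and impose $\dd\sigma=\sigma\dd$.
\item[(A)] $\dd$ is an automorphism and $\dd\delta_i=\delta_i'\dd$. Here $E=\{\delta_1,\dots,\delta_m\}$ and $E'=\{\delta_1',\dots,\delta_m'\}$ are commuting sets of derivations.
\end{itemize}
The step is \emph{bounded} if $E$, and in case (A) also $E'$, is bounded in $H$.
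It is \emph{plain along $E$} if the relations just say that $\dd$ commutes with $E$.
A \emph{tower} is a system obtained from the trivial system by a given finite sequence of steps. It is \emph{plain} if all of its steps are.
\end{definition}

Thus the group of $H'$ is $G$ or $G*\langle\dd\rangle$, and its Lie algebra $\g'$ is presented by the translates under this group of the given generators and relations.
An $H'$-ring is the same thing as an $H$-ring with an operator $\dd$ satisfying the relations, and likewise for modules.

\begin{lemma}\label{taylor}
Let $E$ be a commuting set of derivations and $L$ an $H$-field.
Every $E$-field extension $F$ of $L$ embeds over $L$ in an $H$-field extension.
\end{lemma}

\begin{proof}
We may assume that $F$ and $L$ are algebraically closed.
We use the classical Taylor morphism.
Choose an ordered basis of $\g$ that ends with $E$.
The convolution algebra $\operatorname{Hom}_k(U(\g),F)$ is then the domain $F[[s,z]]$ of all formal series, where $z=(z_1,\dots,z_m)$ is dual to $E$ and $s$ is dual to the rest of the basis.
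Right translation makes $\g$ act on it by derivations, with $\delta_i$ acting as $\dd/\dd z_i$.
The map $\phi(c)=(u\mapsto u(c))$ is a $\g$-embedding of $L$ in this ring.

Setting $z=0$ gives $\phi_0:L\to F[[s]]$, whose constant term is the inclusion $L\subseteq F$.
Since $F/L$ is formally smooth, $\phi_0$ extends, one degree at a time, to a homomorphism $F\to F[[s]]$.
Then $c\mapsto\sum_\alpha\phi_0(\delta^\alpha c)z^\alpha/\alpha!$ is an $E$-embedding of $F$ that extends $\phi$.
So $F$ lies in a $\g$-field extension $F_1$ of $L$.

For $\gamma\in G$, let $F_\gamma$ be the $\g$-field extension of $L$ obtained from $F_1$ by transport of structure along $\gamma$.
The tensor product of all the $F_\gamma$ over $L$ is a domain, on which $\g$ acts by derivations and $G$ acts by permuting the factors.
Its fraction field is as required.
\end{proof}

\begin{proposition}\label{extension}
Let $H'=H[\dd]$ be a step, $L$ an $H$-field and $F\subseteq L$ an $E$-subfield.
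Let $\dd:F\to L$ be a derivation in case {\rm(D)}, or an embedding in case {\rm(A)}, that satisfies the relations of the step.
Then $\dd$ extends to an $H'$-field structure on some $H$-field extension of $L$.
\end{proposition}

\begin{proof}
We first extend $\dd$ to a map of the same kind from $L$ to an $H$-field $L_1\supseteq L$.

In case (A), transport of structure extends $\dd$ to an isomorphism from $L$ onto an $E'$-field extension of $\dd(F)$.
Amalgamate this extension with $L$ over $\dd(F)$, as differential fields, and apply Lemma~\ref{taylor} to $E'$.

In case (D), let $E$ act on $\Omega_{L/k}$ in the natural way, and on $N=\Omega_{L/k}\oplus L$ by
$$\delta_i(\eta,c)=\big(\delta_i\eta,\ \delta_ic-\langle\delta_i',\eta\rangle\big),\qquad \sigma(\eta,c)=(\sigma\eta,\sigma c).$$
These operators commute, because $\delta\langle\delta',\eta\rangle=\langle[\delta,\delta'],\eta\rangle+\langle\delta',\delta\eta\rangle$ and $[\delta_i',\delta_j]+[\delta_i,\delta_j']=0$.
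So $N$ is an $L[E]$-module.
Derivations $L\to L_1$ satisfying the relations correspond, by $\dd c=\phi(dc,0)$, to $L[E]$-linear maps $\phi:N\to L_1$ with $\phi(0,1)=1$.
In characteristic zero $N_0=(L\otimes_F\Omega_{F/k})\oplus L$ is a submodule of $N$, and the given derivation defines such a map $N_0\to L$.
Let $Q$ be the pushout of
$$L[H]\otimes_{L[E]}N\longleftarrow L[H]\otimes_{L[E]}N_0\longrightarrow L.$$
The left arrow is injective by~(\ref{pbw}), so $L\subseteq Q$. Now~(\ref{affine}) provides $L_1$.

Repeat the construction with $(L,L_1)$ in place of $(F,L)$, and so on, and take the union.
In case (A) we treat $\dd$ and $\dd^{-1}$ alternately, so that the limit is surjective.
\end{proof}

In particular every $H$-field extends to an $H'$-field.
Since $\UU_H$ acts faithfully on $k(\UU_H)$, it follows that $H$ is a subsystem of $H'$.

We now explain how free operators give towers.
As in~\cite{LSM}, let $B=\prod_{i=0}^tB_i$ be a product of local finite $k$-algebras with residue field $k$, and let $\dim_kB=\ell+1$.
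A \emph{$\cD$-structure} on $K$ is a $k$-algebra homomorphism $e=(e_0,\dots,e_t):K\to\prod_i B_i\otimes K$ such that the residue of $e_0$ is the identity.
Its co-ordinates are the \emph{free operators}, and the residues $\sigma_i$ of the $e_i$ are its \emph{associated endomorphisms}.

Let $E$ be a commuting set in $H$, consisting of derivations if $t>0$.
We denote by $T(H,E,B)$ the theory of $H$-fields with a $\cD$-structure whose operators commute with $E$.
The theory studied in~\cite{LSM} is $T(\Delta,\Delta,B)$.
Let $H[E,B]$ be obtained from $H$ by $t$ steps of type (A) followed by $\ell-t$ steps of type (D), all plain along $E$.

\begin{lemma}\label{free}
$T(H,E,B)$ has a model companion if and only if $H[E,B]$ is companionable.
\end{lemma}

\begin{proof}
Fix $i$. Choose a basis $\epsilon_1,\dots,\epsilon_q$ of the maximal ideal $I_1$ of $B_i$ such that the spans $I_j$ of $\epsilon_j,\dots,\epsilon_q$ satisfy $I_1I_j\subseteq I_{j+1}$.
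Allot $q$ of the new derivations, say $\tau_1,\dots,\tau_q$, to the index $i$, together with a new automorphism $\sigma_i$ if $i>0$. Put $\sigma_0=\id$.
On any $H[E,B]$-field the formulas
\begin{equation}\label{exp}
e_i=\exp(\epsilon_1\tau_1)\cdots\exp(\epsilon_q\tau_q)\circ\sigma_i
\end{equation}
define a $\cD$-structure commuting with $E$.

Conversely, let $(K,e)\models T(H,E,B)$.
By Proposition~\ref{extension} the $\sigma_i$ extend to automorphisms, commuting with $E$, of an $H$-field $L\supseteq K$.
The homomorphism $f=e_i\sigma_i^{-1}:\sigma_i(K)\to B_i\otimes L$ is the inclusion modulo $I_1$.
If $f$ is the inclusion modulo $I_j$, then its $\epsilon_j$-coefficient is a derivation commuting with $E$.
After enlarging $L$ by Proposition~\ref{extension}, this extends to a derivation $\tau_j$ of $L$ commuting with $E$.
We replace $f$ by $\exp(-\epsilon_j\tau_j)\circ f$, which is the inclusion modulo $I_{j+1}$.
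After $q$ rounds we have~(\ref{exp}) on $K$.

So every model embeds in an $H[E,B]$-field, and in the existentially closed models the $\sigma_i$ are surjective.
When they are surjective no enlargement is needed above, and the $\tau_j$ are uniquely determined as terms in the free operators and the $\sigma_i^{-1}$.
The two theories therefore have the same existentially closed models, up to existential definitions.
\end{proof}

The same proof applies to finitely many families of free operators at once, each with its own algebra and its own commuting set in $H$.

\bigskip
\section{Prolongations of charts}
\label{prolong}

\noindent
Fix a step $H'=H[\dd]$.
To an $H$-ring $R$ we associate an $E$-ring $R^\dd$.
In case (D) it is $R[\epsilon]/(\epsilon^2)$, with $\delta_i$ acting as $\delta_i+\epsilon\delta_i'$ and $\sigma$ acting on coefficients.
In case (A) it is $R$, with $\delta_i$ acting as $\delta_i'$.
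Put $e(c)=c+\epsilon\dd c$ and $e(c)=\dd c$ respectively.
The relations of the step say that $e:R\to R^\dd$ is a homomorphism of $E$-rings.

Let $K$ be an $H'$-field, $f\in K\{x\}_E$, and $y$ a tuple of the same length as $x$.
Write $f^e$ for the result of applying $e$ to the coefficients of $f$.
Computing in $(K\{x,y\}_H)^\dd$, define $f^\dd\in K\{x,y\}_H$ by
$$f^e(x+\epsilon y)=f(x)+\epsilon f^\dd(x,y)\ \text{ in case (D)},\qquad f^e(y)=f^\dd(x,y)\ \text{ in case (A)}.$$
If $f$ is linear then so is $f^\dd$.
For $\xi$ in any $H'$-ring over $K$, and $a$ in any $H'$-field over $K$, we have
\begin{equation}\label{identities}
\dd(f(\xi))=f^\dd(\xi,\dd\xi),\qquad d_{(a,\dd a)}(f^\dd)=(d_af)^\dd.
\end{equation}
The first identity holds because $e$ is an $E$-homomorphism.
For the second, evaluate $f^e$ at $e(a)+\omega(x+\epsilon y)$, or at $e(a)+\omega y$, and compare coefficients of $\omega$.

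Let $(P,\Sigma)$ be an $E$-chart over $K$.
In case (A) it is carried by $\dd$ to an $E'$-chart $(P^\dd,\Sigma')$ in the variables $y$, and we put $s(x,y)=s_P(x)s_{P^\dd}(y)$.
In case (D) we put $\Sigma'=\emptyset$ and $s(x,y)=s_P(x)$.
A zero $(b,c)$ of $P\cup P^\dd$ in an $H$-field extension of $K$ is a \emph{principal pair} if $s(b,c)\neq0$ and each of $\Sigma(b)$ and $\Sigma'(c)$ is algebraically independent over $K$.

\begin{lemma}\label{realise}
If $(b,c)$ is a principal pair in an $H$-field $L\supseteq K$, then $\dd b=c$ in some $H'$-field that extends both the $H'$-field $K$ and the $H$-field $L$.
\end{lemma}

\begin{proof}
Let $F$ be the $E$-field generated by $b$ over $K$.
In case (D), extend $e$ to an $E$-homomorphism $K\{x\}_E\to L^\dd$ by $x\mapsto b+\epsilon c$.
This kills $[P]$, and sends every $g$ with $g(b)\neq0$ to a unit.
By Lemma~\ref{chart}(a) it induces a homomorphism $F\to L^\dd$.
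In case (A), transporting $b$ along $\dd|_K$ gives a principal zero of $P^\dd$.
By Lemma~\ref{chart}(b) this zero satisfies the same $E'$-polynomials as $c$.
So in both cases $\dd|_K$ extends to $F$, subject to the relations, with $\dd b=c$.
Now apply Proposition~\ref{extension}.
\end{proof}

\bigskip
\section{Existentially closed fields}
\label{closed}

\noindent
The induction carries two properties of a system $H$.
In both of them, $K\subseteq L$ are arbitrary algebraically closed $H$-fields, and $\Lambda_0\subset K\{x\}_H$ is an arbitrary finite set with a zero $a$ in $L$.
\begin{itemize}
\item[I] The statement ``$\Lambda_0$ has a zero in some $H$-field extension'' holds openly in $K$.
\item[II] There are a finite set $\Lambda\subset K\{x,z\}_H$ containing $\Lambda_0$, and a zero $\overline a$ of $\Lambda$ in $L$ extending $a$, such that ``$\Lambda$ is smooth at $\overline a$'' holds openly in $L$.
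\end{itemize}

Property I implies that $H$ is companionable.
Indeed, add to the theory of algebraically closed $H$-fields the sentences $\forall w\,(\theta(w)\to\exists x\ \Lambda_0(x,w)=0)$, whenever $\theta$ is an existential formula that guarantees a zero in an extension.
Every existentially closed $H$-field satisfies these axioms, and by I every model of them is existentially closed.
As usual, inequations are converted into equations by means of new variables.

The trivial system has both properties.
Property I follows from the Nullstellensatz.
For II, let $\Lambda\supseteq\Lambda_0$ generate the ideal of $a$ over $K$.
There are $f_1,\dots,f_q\in\Lambda$ with independent differentials at $a$, and $g$ with $g(a)\neq0$, such that $g\Lambda\subseteq(f_1,\dots,f_q)$.
All this holds openly, and it implies smoothness by Hensel's Lemma.

\begin{proposition}\label{induction}
If $H$ satisfies {\rm I} and {\rm II}, and $H'=H[\dd]$ is a bounded step, then $H'$ satisfies {\rm I} and {\rm II}.
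\end{proposition}

\begin{proof}
Let $K\subseteq L$ be algebraically closed $H'$-fields, and let $\Lambda_0$ be a finite set of $H'$-polynomials over $K$ with a zero $a$ in $L$.
Name the subterms that occur by new variables, enlarging $x$ and $a$ accordingly.
This turns $\Lambda_0=0$, uniformly in its coefficients, into an equivalent system
\begin{equation}\label{flat}
\Lambda_1(x,y)=0,\qquad\dd x=y,\qquad\text{with }\Lambda_1\subset K\{x,y\}_H.
\end{equation}
Choose an $E$-chart $(P,\Sigma)$ over $K$ of which $a$ is a principal zero. Then $(a,\dd a)$ is a principal pair.
Apply II for $H$ to $\Lambda_1\cup P\cup P^\dd$, obtaining $\Lambda\subset K\{x,y,z\}_H$ and a zero $\overline a$ that extends $(a,\dd a)$.

Call a zero $\overline b$ of $\Lambda$ \emph{good} if $\Lambda$ is smooth at $\overline b$ in the sense of $H$, $s(\overline b)\neq0$, and each of $\Sigma$ and $\Sigma'$ is linearly independent in $M(d_{\overline b}\Lambda)$.
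We claim that ``$\overline a$ is good'' holds openly in the $H$-field $L$.
Only the last condition needs proof.
As $\Lambda$ is over $K$, there is an $L[H]$-linear map $M(d_{\overline a}\Lambda)\to\Omega_{L/K}$ taking the variables to $d\overline a$.
The image of $\Sigma$ is linearly independent, since $\Sigma(a)$ is algebraically independent over $K$.
On the other hand, every derivative outside $\Sigma$ is the leader of some $\theta\,d_ap_v$.
These forms reduce any derivative outside $\Sigma$ to a combination of lower members of $\Sigma$.
Hence the leaders of $L[H]d_{\overline a}\Lambda\cap L\Theta x$ are exactly the derivatives outside $\Sigma$.
By Lemma~\ref{groebner}(b) this remains so nearby, and therefore $\Sigma$ remains independent.
The same argument applies to $\Sigma'$, and the claim is proved.

\medskip
\emph{Property {\rm I}.}
By the claim and I for $H$, the statement that $\Lambda$ has a good zero in some $H$-field extension holds openly in $K$.
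It also holds openly in the $H'$-field $K$ that $(P,\Sigma)$ is a chart and that $\Lambda$ contains $\Lambda_1\cup P\cup P^\dd$.
Nearby, then, Lemma~\ref{lifting} turns a good zero into a zero $(b,c,\dots)$ of $\Lambda$ such that $(b,c)$ is a principal pair.
By Lemma~\ref{realise}, the system~(\ref{flat}) has a solution in an $H'$-field extension.

\medskip
\emph{Property {\rm II}.}
Put $\Lambda'=\Lambda\cup\{\dd x-y\}\cup\Lambda_0$. The last set is a consequence of the first two, and can be ignored.
We work nearby in the $H'$-field $L$, so that $\overline a=(a,\dd a,\dots)$ is a good zero of $\Lambda\supseteq P\cup P^\dd$, and we show that $\Lambda'$ is smooth at $\overline a$.

Let $A'\to A$ be a surjection of test algebras with kernel $k\omega$, and let $L_1\supseteq L$ be an $H'$-field.
Suppose we are given a zero of $\Lambda'$ in $L_1\otimes A$ with residue $\overline a$.
It lifts to a zero $(\xi,\eta,\zeta)$ of $\Lambda$ in $L_2\otimes A'$, for some $H$-field $L_2\supseteq L_1$.
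By Proposition~\ref{extension} we may take $L_2$ to be an $H'$-field extension of $L_1$.
Then
$$\dd\xi-\eta=\omega\beta$$
for some tuple $\beta$ from $L_2$. We must correct this error without leaving the zero set of $\Lambda$.

Let $Q=d_aP$. Since $s_P(a)\neq0$, the pair $(Q,\Sigma)$ is a chart over $L_2$ consisting of linear forms.
We have $P^\dd(\xi,\eta)=0$, and $P^\dd(\xi,\eta+\omega\beta)=\dd(P(\xi))=0$.
Subtracting, and using~(\ref{identities}), we get $Q^\dd(0,\beta)=0$.
Now let $(u,u',u'')$ be the generic solution of $d_{\overline a}\Lambda$ over the $H$-field $L_2$.
By~(\ref{identities}) and the goodness of $\overline a$, the pair $(u,u')$ is principal for $Q$.
Hence so is $(u,u'-\beta)$.
By Lemma~\ref{realise}, we have $\dd u=u'-\beta$ in some $H'$-field extension of $L_2$.
The tuple
$$(\xi+\omega u,\ \eta+\omega u',\ \zeta+\omega u'')$$
is still a zero of $\Lambda$, and $\dd(\xi+\omega u)-(\eta+\omega u')=\omega(\beta+\dd u-u')=0$.
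It is the required lift.
\end{proof}

Let us say that \emph{linear solvability is definable} for $H$ if, for all $x$, $r$ and finite dimensional $U\subseteq\UU_H$, there is a quantifier-free formula which expresses, in every $H$-field $K$, that a system
$$f_1(x)=c_1,\ \dots,\ f_r(x)=c_r\qquad(f_i\in KUx,\ c_i\in K)$$
has a solution in some $H$-field extension.

\begin{theorem}\label{main}
Every tower whose steps are bounded is companionable.
For a plain tower $H$ the following are equivalent.
\begin{itemize}
\item[(1)] The theory of $H$-fields has a model companion.
\item[(2)] Linear solvability is definable for $H$.
\item[(3)] Every step of the tower is bounded.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion, which includes (3)$\Rightarrow$(1), follows from Proposition~\ref{induction}.

(1)$\Rightarrow$(2).
By~(\ref{affine}), a linear system is solvable in an extension if and only if $1$ is not in the submodule of $K\oplus K[H]x$ generated by the $f_i-c_i$.
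This condition is unaffected by base extension, so it depends only on the quantifier-free type of the coefficients.
In models of the companion it is expressed by an existential formula, and hence, by compactness, by a quantifier-free one.
The same formula works in all $H$-fields, as each embeds in such a model.

(2)$\Rightarrow$(3).
The operator adjoined in a plain step can always be interpreted \emph{trivially}, as zero or as the identity.
So (2) passes to every stage of the tower.
Changing notation, we suppose that $H'=H[\dd]$ is plain along $E$ and satisfies (2), and we show that $E$ is bounded in $H$.

Let $K$ be an algebraically closed $H$-field, $\Lambda\subset K[H](x,z)$ a finite set, and $\Gamma$ a finite generating set of $\el_E(\Lambda;x)$.
Write $\nabla$ for $\dd$ in case (D), and for $\dd-1$ in case (A).
By (2) there is a quantifier-free $H$-formula $\theta(w)$, with the coefficients of $\Lambda$ as parameters, that expresses the solvability of
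\begin{equation}\label{test}
\Lambda(x,z)=0,\qquad\nabla x=w
\end{equation}
over any $H$-field on which $\dd$ is interpreted trivially.

Suppose that $K_1\supseteq K$ is such a field and that $w\in K_1$ is a zero of $\Gamma$.
Let $(b,b')$ be the generic solution of $\Lambda$ over $K_1$, and take a chart $P$ of linear forms with principal zero $b$.
Then $P\subset K_1[E]\Gamma$, so $P(w)=0$. Also $P^\dd=P(y)$.
Hence $(b,w)$ in case (D), or $(b,b+w)$ in case (A), is a principal pair.
By Lemma~\ref{realise}, $\theta(w)$ holds.

By compactness, a finite part of the diagram of $K$ implies $\forall w\,(\Gamma(w)=0\to\theta(w))$ in all $H$-fields.
So nearby,~(\ref{test}) is solvable when $w$ is the generic solution of $\Gamma$ in the sense of $H$.
Any $q\in\el_E(\Lambda;x)$ commutes with $\nabla$, and therefore $q(w)=\nabla q(x)=0$.
Thus $q\in K[H]\Gamma\cap K[E]x$, which is $K[E]\Gamma$ by~(\ref{pbw}).
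As $\Gamma\subset K[H]\Lambda$ also holds nearby, Lemma~\ref{local} shows that $E$ is bounded.
\end{proof}

\begin{remark}
The restriction to derivations in steps of type (A) cannot be lifted.
The set $\{\sigma\}$ is bounded in the system that it generates, yet two commuting automorphisms have no model companion.
\end{remark}

\bigskip
\section{Bounded sets and applications}
\label{examples}

\noindent
To apply Theorem~\ref{main} we need a supply of bounded sets.

\begin{proposition}\label{propagate}
Let $H'=H[\dd]$ be a bounded step.
\begin{itemize}
\item[(a)] Every commuting set that is bounded in $H$ is bounded in $H'$.
\item[(b)] If the step is plain of type {\rm(A)}, then $E\cup\{\dd\}$ is bounded in $H'$.
\item[(c)] If the step is plain of type {\rm(D)}, and $c\in\g'\setminus\g$ commutes with $E$, then $E\cup\{c\}$ is bounded in $H'$.
\end{itemize}
\end{proposition}

\begin{proof}
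We use Lemma~\ref{local}.
Let $M'$ be the module presented by a finite set of linear forms over an algebraically closed $H'$-field $K$.
Put the presentation in the form~(\ref{flat}), with $\Lambda_1$ linear, and use $x,y$ also for the images of the variables.
Choose a chart $(P,\Sigma)$ of linear forms having $x\in K(M')$ as a principal zero.
Write $R=K[H]$ and $R_0=K[E]$, and let $M$ be the $R$-module presented by $\Lambda=\Lambda_1\cup P\cup P^\dd$.

Each of $\Sigma$ and $\Sigma'$ is independent in $M'$, and hence in $M$.
As in the proof of Proposition~\ref{induction}, they remain independent in $M$ nearby.
Also $M'$ is still presented nearby by $\Lambda$ and $\dd x-y$.
So the generic solution of $\Lambda$ is a principal pair, and Lemma~\ref{realise} shows that \emph{$M\to M'$ is injective nearby}.
Relations on $x$ that involve only operators of $H$ can therefore be computed in $M$. This proves (a).

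For (b) and (c) it suffices to find a finite set that generates, nearby, the relations over the enlarged commuting set on some tuple containing $x$.
Lemma~\ref{groebner}(a) then eliminates the unwanted variables.

\medskip
(b) Let $N=R_0x+R_0y\subseteq M$, and let $\Gamma$ generate the $R_0$-relations on $(x,y)$ nearby.
Let $\widetilde N$ be the $K[E\cup\{\dd\}]$-module presented by $\Gamma$ and $\dd x-y$.
It is the quotient of $\bigoplus_{n\in\mathbb Z}\dd^n\otimes N$ by the sums of elements $\dd^{n+1}\otimes w-\dd^n\otimes\dd w$ with $w\in R_0x$.
A nonzero sum of this kind has at least two nonzero components, so $N$ embeds in $\widetilde N$.
By~(\ref{pbw}), both $M$ and $\widetilde N$ embed in the pushout $\widetilde M$ of
$$R\otimes_{R_0}\widetilde N\longleftarrow R\otimes_{R_0}N\longrightarrow M.$$
Proposition~\ref{extension} extends $\dd$ from $K(\widetilde N)$ to an $H$-field containing $K(\widetilde M)$.
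Hence every $K[E\cup\{\dd\}]$-relation on $(x,y)$ in $M'$ holds in $\widetilde N$.
That is, $\Gamma$ and $\dd x-y$ generate these relations nearby.

\medskip
(c) We first describe $M'$. Put $M^{-1}=R_0x$ and $M^0=M$.
Suppose we have an $R$-module $M^n$, an $R_0$-submodule $M^{n-1}$, and a map $\dd:M^{n-1}\to M^n$ that obeys the Leibniz rule and commutes with $E$.
Inside $K[E\cup\{\dd\}]\otimes_{R_0}M^n$, consider the $R_0$-modules
$$J_0=M^n\oplus(\dd\otimes M^{n-1})\ \subseteq\ J=M^n\oplus(\dd\otimes M^n).$$
Let $M^{n+1}$ be the pushout of $R\otimes_{R_0}J\leftarrow R\otimes_{R_0}J_0\to M^n$.
Then $\dd$ extends to a map $M^n\to M^{n+1}$. By~(\ref{pbw}) we have $M^n\subseteq M^{n+1}$ and
\begin{equation}\label{graded}
M^{n+1}/M^n\cong R\otimes_{R_0}(M^n/M^{n-1}),\qquad r\dd w\leftrightarrow r\otimes w.
\end{equation}
The union of the $M^n$ has the universal property of $M'$, so it is $M'$.

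Let $V=\UU_H\otimes_{\UU_E}k$. It has the elements $\gamma u$ of~(\ref{pbw}) as a basis.
Since $\dd$ commutes with $E$, the adjoint action on $\dd$ gives a linear map $V\to\g'$, which we write $v\mapsto\dd_v$.
Expanding the brackets shows that, for $w\in M^n$, the class of $\dd_{\gamma u}w$ in~(\ref{graded}) is
$$\gamma u\otimes\gamma^{-1}w+(\text{terms }\gamma u'\otimes w'\text{ with $u'$ shorter than $u$}).$$
Looking at the longest monomials, we draw two conclusions.
\begin{itemize}
\item[(i)] If $M^{n-1}$ is an $R$-module, as it is for $n\geq1$, then $v\otimes w\mapsto\dd_vw$ embeds $V\otimes_k(M^n/M^{n-1})$ in $M^{n+1}/M^n$.
\item[(ii)] If $w\in M$ and $\dd_vw\in M$, then $w\in\gamma R_0x$ for every $\gamma$ occurring in $v$.
\end{itemize}

The Lie algebra $\g'$ is graded by the degree in $\dd$.
The top component of $c$ has degree $d\geq1$, and is the image of a nonzero tensor $\sum_lp_l\otimes v_l\in V^{\otimes(d-1)}\otimes V$ under the multiplication map $V^{\otimes d}\to\UU_{H'}$.
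We take the $p_l$ independent and the $v_l$ nonzero, and fix some $\gamma$ occurring in $v_1$.
Suppose $w\in M'$ and $cw\in M$.
If $w\in M^n\setminus M^{n-1}$ with $n\geq1$, then (i) gives $cw\notin M^{n+d-1}$. So $w\in M$.
Now (i) gives $\dd_{v_l}w\in M$ for each $l$, and (ii) gives $w\in\gamma R_0x$.

Next we show that $\gamma R_0=R_0\gamma$.
Applying (i) to the construction that starts from $K=M^0=k$ and $M^{-1}=0$ shows that $V^{\otimes d}\to\UU_{H'}$ is injective.
As $c$ commutes with $E$, our tensor is therefore $E$-invariant, and the span of the $v_l$ is a finite dimensional $E$-stable subspace of $V$.
On the summand of $V$ indexed by $\gamma$, the derivation $\delta_i$ acts as left multiplication by $\gamma^{-1}(\delta_i)$.
This raises the length of every nonzero element unless $\gamma^{-1}(\delta_i)\in\sum k\delta_j$.
So $\gamma$ normalises $\sum k\delta_j$.
If $\sigma$ is present, it permutes the finitely many cosets occurring in the $v_l$, so $\gamma^{-1}\sigma^j\gamma\in\langle\sigma\rangle$ for some $j\geq1$.
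In a free group this forces $\gamma$ to commute with $\sigma$.

Put $\widetilde x=(x,\gamma x)$ and $N=R_0\widetilde x\subseteq M$. We have shown that, nearby,
$$cw\in N\ \Longrightarrow\ w\in N\qquad(w\in M').$$
Consider a relation $f=\sum_{j=0}^nc^jf_j$ on $\widetilde x$, where the $f_j$ are linear forms over $R_0$ and $n\geq2$.
Write $f=cg+f_0$.
By the displayed implication, $g-h$ is a relation for some form $h$ over $R_0$.
Then $f=c(g-h)+(ch+f_0)$ is generated by relations of smaller degree in $c$.
So all the relations are generated by those of degree at most one.
These are the $R_0$-relations on $(\widetilde x,c\widetilde x)$, and by (a) a fixed finite set generates them nearby.
\end{proof}

\begin{corollary}\label{anyB}
Let $H$ be a companionable plain tower and let $B\neq k$.
Then $T(H,E,B)$ has a model companion if and only if $E$ is bounded in $H$.
\end{corollary}

\begin{proof}
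Combine Lemma~\ref{free}, Theorem~\ref{main} and Proposition~\ref{propagate}(a).
\end{proof}

A finite set $\Delta$ of commuting derivations is a plain tower with bounded steps, and is bounded in itself, by Lemma~\ref{groebner}(a).
So the theorem of~\cite{LSM} is the case $H=E=\Delta$.
The system $\Delta[\Delta,B]$ describes the fields of that paper in which the associated endomorphisms are invertible.
Its Lie algebra is $k\Delta\oplus\mathfrak f$, where $\mathfrak f$ is free on the conjugates of the new derivations by the group that the new automorphisms generate.

\begin{corollary}\label{twice}
Every commuting set of derivations in $H=\Delta[\Delta,B]$ is bounded.
Consequently, each of the following has a model companion.
\begin{itemize}
\item[(a)] The theory of $H$-fields with finitely many further families of free operators, each commuting with an arbitrary commuting set of derivations of $H$.
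\item[(b)] The theory of $H$-fields with a further derivation $\dd$ satisfying $[\dd,u]=v$, or a further automorphism $\dd$ satisfying $\dd u=v\dd$. Here $\dd$ commutes with $\Delta$, and $u,v\in\mathfrak f$ are arbitrary nonzero elements.
\item[(c)] The theory of $\Delta$-fields with derivations $\tau_1,\dots,\tau_n$ that commute with $\Delta$ and satisfy one relation $\sum_{i<j}c_{ij}[\tau_i,\tau_j]=\sum_lc_l\tau_l$ over $k$.
\end{itemize}
\end{corollary}

\begin{proof}
Commuting elements of a free Lie algebra are proportional.
So a commuting set of derivations lies in the span of $\Delta$, or of $\Delta\cup\{c\}$ for some nonzero $c\in\mathfrak f$.
In the latter case, apply Proposition~\ref{propagate}(c) to the step at which $c$ first appears, which is of type (D).
Proposition~\ref{propagate}(a) and Lemma~\ref{groebner}(a) then give the first assertion.

By Lemma~\ref{free} and Proposition~\ref{propagate}(a), the theory in (a) corresponds to a tower with bounded steps.
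In (b) we have one further bounded step, with $E=\Delta\cup\{u\}$.
In (c) we may assume that some $c_{ij}\neq0$, so that the bivector $\sum c_{ij}\tau_i\wedge\tau_j$ has rank at least two.
Some linear functional on $\sum k\tau_i$ then kills $\sum c_l\tau_l$ but has nonzero contraction with this bivector.
Take a basis consisting of a basis of its kernel and one more vector $\dd$.
The relation becomes $[\dd,u]=v$, where $u\neq0$ and $v$ do not involve $\dd$.
So (a) or (b) applies.
\end{proof}

We finish with a family in which both alternatives occur.
For a finite tree $\mathcal T$, let $H_{\mathcal T}$ be the system generated by one derivation $\delta_v$ for each vertex $v$, subject to $[\delta_u,\delta_v]=0$ for adjacent $u$ and $v$.
Adding one leaf at a time presents $H_{\mathcal T}$ as a plain tower, and its steps are bounded by Proposition~\ref{propagate} and Lemma~\ref{groebner}(a).

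\begin{proposition}\label{tree}
Let $S$ be a nonempty set of vertices, $c=\sum_{v\in S}\delta_v$, and $B\neq k$.
Then $T(H_{\mathcal T},\{c\},B)$ has a model companion if and only if any two vertices of $S$ are at distance at most two.
\end{proposition}

\begin{proof}
We may build the tower by starting with the smallest subtree containing $S$, then adjoining the free operators, and then the remaining vertices.
If the steps up to and including the free operators are bounded, then so are the later ones, by Proposition~\ref{propagate}.
By Theorem~\ref{main} we may therefore assume that $\mathcal T$ is this subtree, so that all its leaves lie in $S$.
By Corollary~\ref{anyB} we must decide whether $\{c\}$ is bounded.

If the diameter is at most two, then $\mathcal T$ is a point, or a star with some centre $p$.
The first case is clear.
In the second, $c$ commutes with $\delta_p$ and involves the last leaf, so Proposition~\ref{propagate}(c) and Lemma~\ref{groebner}(a) apply.

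Otherwise there are leaves $a,b$ at distance at least three, with respective neighbours $p\neq q$.
For $\lambda\in k$, define $k$-linear maps on $M_\lambda=k[w]e_1\oplus k[w]e_2$ by
\begin{align*}
X(fe_1+ge_2)&=wfe_1+wge_2, & X'(fe_1+ge_2)&=wge_1-\lambda fe_2,\\
Y(fe_1+ge_2)&=wfe_1+2wge_2, & Y'(fe_1+ge_2)&=f(2w)e_2.
\end{align*}
Then $X$ commutes with $X'$ and with $Y$, and $Y$ commutes with $Y'$.
Let $\delta_q$ act as $Y$, let $\delta_b$ act as $Y'$, and let every $\delta_v$ with $v\notin\{a,b,q\}$ act as $X$.
Let $\delta_a$ act as $X'-\sum_{v\in S\setminus\{a,b\}}\delta_v$.
This makes $M_\lambda$ a $k[H_{\mathcal T}]$-module on which $c$ acts as $X'+Y'$.

These modules have presentations of a fixed shape.
Root the tree at $p$, and write $v^-$ for the parent of $v\neq p$.
Take the relations that express each $\delta_ve_j$ as a linear combination of $e_1$, $e_2$, $\delta_{v^-}e_1$ and $\delta_{v^-}e_2$.
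In the module that they present, put $N_v=k[\delta_v]e_1+k[\delta_v]e_2$.
Since $\delta_v$ commutes with $\delta_{v^-}$, it preserves $N_{v^-}$.
If $v\notin\{a,b\}$ then $\delta_ve_j$ is a nonzero multiple of $\delta_{v^-}e_j$, so $N_v=N_{v^-}$.
Thus $N_p$ is the whole module.
It maps onto $M_\lambda$, which is free over $k[\delta_p]$ on $e_1,e_2$, so it is isomorphic to $M_\lambda$.

Now
$$c(w^ne_1)=(2^n-\lambda)w^ne_2,\qquad c(w^ne_2)=w^{n+1}e_1.$$
When $\lambda=2^n$, the annihilator of $e_1$ in $k[c]$ is therefore generated by $c^{2n+1}$.
As $n$ is arbitrary, $\{c\}$ is not bounded.
\end{proof}

In particular, Corollary~\ref{twice}(a) does not extend to a third round.
Start with $\Delta=\{\delta_p\}$.
First adjoin derivations $\delta_a,\delta_q$ commuting with $\delta_p$, and then a derivation $\delta_b$ commuting with $\delta_q$.
Adjoining any nonempty family of free operators commuting with $\delta_a+\delta_b$ now gives a theory with no model companion.

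\begin{remark}
We have not proved the equivalence of (1) and (2) in Theorem~\ref{main} for systems other than plain towers, and we do not know whether it holds for every Lie algebra.
Nor do we have a description of the bounded sets of a general tower that is as explicit as Proposition~\ref{tree}.
\end{remark}

\end{document}
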